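# A proof of Mader's conjecture on connectivity keeping trees

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $T$ be a tree with $m$ vertices. We prove that every $k$-connected graph of minimum degree at least $\lfloor 3k/2\rfloor+m-1$ contains a copy of $T$ whose vertices can be deleted without destroying $k$-connectivity. This was conjectured by Mader in 2010. The same argument proves the bipartite analogue conjectured by Luo, Tian and Wu, and gives the optimal bound in terms of $k$ and $m$ for triangle-free graphs. The proof is self-contained and gives a polynomial-time algorithm. Its greedy rule resembles the one used by Casel, Friedrich, Issac, Niklanovits and Zeif to construct Győri–Lovász partitions of chordal graphs.

## 1. Introduction

Graphs are finite and simple, and copies of trees need not be induced. A graph is *$k$-connected* if it has more than $k$ vertices and cannot be disconnected by deleting fewer than $k$ vertices. We also count $K_1$ as 1-connected, which matters only when $k=1$ and $G=K_{m+1}$. A subgraph $T'$ of a $k$-connected graph $G$ is *removable* if $G-V(T')$ is $k$-connected.

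### Previous results

Chartrand, Kaugars and Lick [2] proved that a $k$-connected graph $G$ with $\delta(G)\ge\lfloor 3k/2\rfloor$ has a removable vertex. Mader [13] proved that $\delta(G)\ge\lfloor 3k/2\rfloor+m-1$ forces a removable path on $m$ vertices, confirming a conjecture of Fujita and Kawarabayashi [6]. He conjectured that the same bound forces a removable copy of every tree on $m$ vertices.

Mader's conjecture was proved for $k=1$ by Diwan and Tholiya [5], and for $k\le3$ by Hong and Liu [8]. For general $k$, Mader [14] showed that minimum degree $2(k+m-1)^2+m-1$ suffices. The best previous bound is $3k+4m-6$, due to Liu, Ying and Hong [9]. For $k\ge4$ the conjecture has remained open; see the recent accounts in [10, 12]. Even the case of stars is posed as an open problem in [3]. The different problem of deleting only the edges of the tree was solved by Clay and Jordán [4].

Let $t$ be the size of the larger colour class of $T$. Luo, Tian and Wu [11] conjectured that $\delta(G)\ge k+t$ suffices when $G$ is bipartite. This was known for $k\le3$ (Hong, Wu and Liu; see [3, 12]), and for paths and paths with one added leaf (Ma, Liu, Zhang and Hong [12]). For arbitrary $k$ and $T$, Chu, Fujita, Park and Ryu [3] obtained the bounds $2k+2m+t-3$ for bipartite graphs and $2k+3m-4$ for triangle-free graphs.

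### New results

**Theorem 1.** *Let $k\ge1$, let $G$ be a $k$-connected graph, and let $T$ be a tree with $m$ vertices whose larger colour class has $t$ vertices. Suppose that one of the following holds:*

- **(a)** *$\delta(G)\ge\lfloor 3k/2\rfloor+m-1$;*
- **(b)** *$G$ is bipartite and $\delta(G)\ge k+t$;*
- **(c)** *$G$ is triangle-free, $m\ge2$, and $\delta(G)\ge k+m-1$.*

*Then $G$ contains a removable copy of $T$. Such a copy can be found in polynomial time, with $k$ and $T$ part of the input.*

Part (a) is Mader's conjecture, and part (b) is the Luo–Tian–Wu conjecture. The bound in (a) is best possible by examples of Fujita and Kawarabayashi [6]. For $k\ge2$, the graph $K_{k+t-1,k+t-1}$ shows that (b) is sharp for every tree and that (c) is sharp for stars.

Chu et al. [3] ask whether $k+t$ suffices in all triangle-free graphs. Part (c) settles the case of stars, which they single out. We do not settle that question for all trees.

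### Method

Casel et al. [1] partition a $k$-connected chordal graph by growing the parts one vertex at a time. They always assign the eligible vertex that comes *earliest* in an elimination ordering. Their priority rule prevents one part from taking more than its share of a neighbourhood, so no part is blocked and each can be stopped at a prescribed size.

We use a similar rule twice. In Lemma 2 it divides a layered graph among the branches of $T$. In Lemma 6 it builds that layered graph while keeping the degree loss of every remaining candidate vertex within the permitted bound.

The proof is then a descent. A non-removable copy of $T$ yields a removable piece $P$ of that copy, together with a set $X$ cut off by $k$ vertices in $G-P$. We construct a new copy of $T$ inside $P\cup X$. Either it is removable, or it yields a new pair with smaller $|P|+|X|$.

The use of minimal fragments and crossing separators follows Mader [13]. Lemma 2 is in the spirit of Stiebitz's degree-splitting theorem [15], and the layers are reminiscent of the colour-class embedding of Gyárfás, Szemerédi and Tuza [7]. Giving the branches of a tree disjoint vertex supplies at additive cost is also a feature of the recent proof of the Erdős–Sós conjecture (see the references in [10]). None of these results is assumed below.

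## 2. Splitting an acyclic digraph

Let $f$ be a nonnegative integer function on the vertices of a digraph. A vertex set $H$ is *$f$-rich* if every $v\in H$ has at least $f(v)$ out-neighbours in $H$.

**Lemma 2.** *Let $f_1,\dots,f_q$ be nonnegative integer functions on the vertices of an acyclic digraph, where $q\ge1$. Let $H$ be $(f_1+\dots+f_q)$-rich, and let $B\subseteq H$ with $|B|=q$. Then $H$ has a partition $H_1,\dots,H_q$ in which each $H_j$ is $f_j$-rich and contains exactly one vertex of $B$.*

*Proof.* The case $q=1$ is trivial. Let $q\ge2$, and put $f=f_1$ and $g=f_2+\dots+f_q$. Order $H$ so that every arc goes from an earlier vertex to a later one.

Start with $H_1=\varnothing$. Call $v\in H\setminus H_1$ *ready* if it has at least $f(v)$ out-neighbours in $H_1$. The last vertex of $H\setminus H_1$ is always ready, since all its out-neighbours in $H$ lie in $H_1$. Repeatedly move the *earliest* ready vertex into $H_1$. Clearly $H_1$ stays $f$-rich.

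The set $H\setminus H_1$ stays $g$-rich. Indeed, suppose that moving $w$ takes an out-neighbour away from $v\in H\setminus H_1$. Then $v$ is earlier than $w$, so $v$ was not ready. After the move, $v$ has at most $f(v)$ out-neighbours in $H_1$, and hence at least $g(v)$ in $H\setminus H_1$.

Stop when $H_1$ first contains a vertex of $B$, and apply induction to $H\setminus H_1$. ∎

## 3. Completing a partial copy

Write $V=V(G)$. Root $T$ at any vertex $r$. Let $L_0=\{r\},L_1,\dots,L_d$ be the sets of vertices of $T$ at each depth, and put $L_{d+1}=\varnothing$. Let $D(v)$ consist of $v$ and all its descendants.

A *partial copy* of $T$ is an embedding $\varphi$ of $T[U]$ in $G$, where $U\subseteq V(T)$ satisfies $D(v)\subseteq U$ for every $v\in U$. The set $U$ may be empty. We refer to the partial copy by its image $P=\varphi(U)$, and write $P_i=\varphi(U\cap L_i)$. It is *proper* if $U\ne V(T)$, or equivalently if $P_0=\varnothing$.

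**Lemma 3.** *Let $P$ be a partial copy of $T$. Let $W_0,\dots,W_d$ be disjoint subsets of $V\setminus P$ with $W_0\neq\varnothing$. Put $A_i=P_i\cup W_i$ and $A_{d+1}=\varnothing$. Suppose that, for each $i$, every vertex of $W_i$ has at least $|L_{i+1}|$ neighbours in $A_{i+1}$. Then $T$ has an embedding in $G$ that maps each $L_i$ into $A_i$.*

*Proof.* Define an acyclic digraph on $W=\bigcup_i W_i$ whose arcs are the edges of $G$ between consecutive sets $W_i$ and $W_{i+1}$, directed towards $W_{i+1}$.

Say that $w\in W_i$ *misses* $c\in L_{i+1}$ if either $c\notin U$ or $w$ is not adjacent to $\varphi(c)$. For $D\subseteq V(T)$, let $f_D(w)$ be the number of vertices of $D\cap L_{i+1}$ that $w$ misses. Then
$$f_{V(T)}(w)=|L_{i+1}|-|N(w)\cap P_{i+1}|,$$
so $W$ is $f_{V(T)}$-rich. It suffices to prove the following claim and apply it with $v=r$ and $H=W$.

*Claim.* Let $v\in L_i$, let $H\subseteq W$ be $f_{D(v)}$-rich, and let $x\in H\cap W_i$. Then $T[D(v)]$ has an embedding that maps $v$ to $x$ and maps each $u\in D(v)\cap L_j$ either into $H\cap W_j$ or to $\varphi(u)$.

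We use induction on $|D(v)|$. Let $c_1,\dots,c_q$ be the children of $v$ that $x$ misses. Every other child $c$ lies in $U$, and $\varphi(c)$ is adjacent to $x$. Map $v$ to $x$, and use $\varphi$ on $D(c)$ for each of these other children. If $q=0$, we are done.

Otherwise let $H'=H\cap(W_{i+1}\cup\dots\cup W_d)$. This set is $f_{D(v)}$-rich, and
$$f_{D(v)}\ge f_{D(c_1)}+\dots+f_{D(c_q)}.$$
Since $f_{D(v)}(x)=q$, we can choose a set $B\subseteq H'$ of $q$ out-neighbours of $x$. Lemma 2 partitions $H'$ into sets $H_1,\dots,H_q$, where $H_j$ is $f_{D(c_j)}$-rich and contains a vertex $x_j\in B$. Apply the induction hypothesis to each triple $(c_j,H_j,x_j)$.

The resulting map on $D(v)$ preserves edges. It is injective because the sets $\{x\},H_1,\dots,H_q,P$ are disjoint, and a vertex $\varphi(u)$ is used only as the image of $u$. ∎

## 4. Tight pairs

From now on, $G$, $T$ and $k$ satisfy one fixed case of Theorem 1. Put $h=\lfloor k/2\rfloor$, and define $\beta$ and $\beta'$ as follows.

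| | (a) | (b) | (c) |
|---|---|---|---|
| $\beta$ | $m$ | $t$ | $m-1$ |
| $\beta'$ | $m-2$ | $t-1$ | $m-2$ |

In case (b), let $V_0,V_1$ be the colour classes of $G$, with subscripts read modulo 2. In that case we require all copies and partial copies of $T$ to map vertices of $L_i$ into $V_i$.

In each case, greedy embedding from the root shows that $G$ contains a copy of $T$. Also, a vertex outside a partial copy has at most $\beta$ neighbours in it. In case (c), this holds because a full copy contains an edge.

For $S\subseteq V$, let $N(S)$ be the set of vertices outside $S$ with a neighbour in $S$. For $S$ disjoint from $Q$, put
$$\partial_Q(S)=|N(S)\setminus Q|.$$

**Lemma 4.** *Let $Q\subseteq V$ and $\varnothing\ne S\subseteq V\setminus Q$.*

1. *If every vertex of $S$ has at most $\beta$ neighbours in $Q$, and $\partial_Q(S)\le k-1$, then $|S|\ge h+1$.*
2. *If every vertex of $S$ has at most $\beta'$ neighbours in $Q$, and $\partial_Q(S)\le k$, then $|S|\ge h+2$.*

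*Proof.* A vertex of $S$ has degree at most $|S|-1+\partial_Q(S)$ in $G-Q$. In case (a), this degree is at least $k+h-1$ in part 1 and at least $k+h+1$ in part 2. Both conclusions follow.

In cases (b) and (c), put $j=k$ for part 1 and $j=k+1$ for part 2. Every vertex of $S$ has degree at least $j$ in $G-Q$, whereas $\partial_Q(S)\le j-1$. Hence $S$ contains two adjacent vertices. They have no common neighbour, so $|S|+j-1\ge2j$. Thus $|S|\ge j+1$, which suffices. ∎

A *small separation* of $G-Q$ is a partition $(X_1,C,X_2)$ of $V\setminus Q$ such that $X_1$ and $X_2$ are nonempty, no edge joins them, and $|C|\le k-1$.

If $Q$ is a partial copy, then $G-Q$ has at least $k+h$ vertices in case (a). It has at least $2k$ vertices in cases (b) and (c), since there $|V|\ge2\delta(G)\ge2k+m$. Therefore, if $G-Q$ is not $k$-connected, it has a small separation.

**Definition.** A pair $(P,X)$ is *tight* if:

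- $P$ is a proper partial copy of $T$, and $G-P$ is $k$-connected;
- $X\subseteq V\setminus P$, $|X|\ge h+1$, and $\partial_P(X)\le k$;
- $P\cup X\cup N(X)\ne V$.

Its *weight* is $|P|+|X|$. Since $G-P$ is $k$-connected, the last condition gives
$$\partial_P(S)\ge k\qquad\text{for every nonempty }S\subseteq X. \tag{1}$$
In particular, $\partial_P(X)=k$.

**Lemma 5.** *Let $T'$ be a non-removable copy of $T$. Then there are a set $Q\subseteq V(T')$, a vertex $u\in Q$, and a small separation $(X_1,C,X_2)$ of $G-Q$ such that both $(Q\setminus\{u\},X_1)$ and $(Q\setminus\{u\},X_2)$ are tight.*

*Proof.* List the vertices of $T'$ in order of nonincreasing depth. Every initial segment is a partial copy. Let $Q$ be the shortest initial segment for which $G-Q$ is not $k$-connected. It is nonempty; let $u$ be its last vertex. Then $Q\setminus\{u\}$ is a proper partial copy whose deletion leaves a $k$-connected graph.

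Take a small separation $(X_1,C,X_2)$ of $G-Q$. Lemma 4(1) gives $|X_j|\ge h+1$ for $j=1,2$. The neighbours of $X_j$ outside $Q\setminus\{u\}$ lie in $C\cup\{u\}$, which has at most $k$ vertices. The nonempty set $X_{3-j}$ witnesses the last condition of the definition. ∎

## 5. Growing layers inside a tight pair

The next lemma finds a copy of $T$ in $P\cup X$ while leaving at least $h$ vertices of $X$ well connected to the boundary of $X$.

**Lemma 6.** *Let $(P,X)$ be tight. There are disjoint sets $W,F\subseteq X$ such that:*

1. *$G[P\cup W]$ contains a copy of $T$;*
2. *$|F|\ge h$;*
3. *$\partial_{P\cup W}(S)\ge k$ for every $S\subseteq X\setminus W$ that meets $F$.*

*Proof.* We grow disjoint layers $W_0,\dots,W_d\subseteq X$ and shrink a set $F$ of candidate vertices. Throughout, write
$$W=\bigcup_i W_i,\qquad Q=P\cup W,\qquad A_i=P_i\cup W_i,\qquad A_{d+1}=\varnothing.$$
Initially all layers are empty and $F=X$. We maintain $F\subseteq X\setminus W$ and the following invariants.

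- **(I1)** Every vertex of $W_i$ has at least $|L_{i+1}|$ neighbours in $A_{i+1}$, for each $i$.
- **(I2)** Every vertex of $F$ has at most $|L_i|$ neighbours in $A_i$, for each $i$.
- **(I3)** $\partial_Q(F)\le k$ and $|F|\ge h$. If $W_0=\varnothing$, then $|F|\ge h+1$.
- **(I4)** $\partial_Q(S)\ge k$ for every $S\subseteq X\setminus W$ that meets $F$.

These hold initially, by $|P_i|\le|L_i|$, tightness, and (1).

For $0\le i\le d$, call $x\in F$ *eligible for layer $i$* if it has at least $|L_{i+1}|$ neighbours in $A_{i+1}$. In case (b) we also require $x\in V_i$, which ensures that $A_i\subseteq V_i$ throughout.

While $W_0=\varnothing$, perform the following round.

> **Step 1.** Replace $F$ by a subset that is inclusion-minimal subject to $|F|\ge h+1$ and $\partial_Q(F)\le k$.
>
> **Step 2.** Take the *least* $i$ for which some $w\in F$ is eligible for layer $i$. Move $w$ from $F$ to $W_i$.

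Step 1 is possible by (I3), and it preserves all the invariants. To analyse Step 2 we need two degree estimates.

**Claim A.** *If, before Step 2, no vertex of $F$ is eligible for layer 0, then every $x\in F$ has at most $\beta'$ neighbours in $Q$.*

At this point $A_0=\varnothing$. In cases (a) and (c), $x$ has fewer than $|L_1|$ neighbours in $A_1$. By (I2), it has at most $m-2$ neighbours in $Q$.

In case (b), a vertex $x\in V_0$ has neighbours in $A_i$ only for odd $i$, and has fewer than $|L_1|$ in $A_1$. A vertex $x\in V_1$ has neighbours in $A_i$ only for even $i\ge2$. Either way, (I2) gives at most $t-1$ neighbours in $Q$. This proves Claim A.

*Step 2 is possible.* In cases (a) and (c), every vertex of $F$ is eligible for layer $d$. In case (b), suppose that no vertex is eligible for layer 0. By Claim A, every vertex of $F$ has at least $k+1$ neighbours outside $Q$. Since $\partial_Q(F)\le k$, the set $F$ contains two adjacent vertices. One of them lies in $V_d$ and is eligible for layer $d$.

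*Step 2 preserves (I1).* This follows from eligibility, because the sets $A_j$ only grow.

*Step 2 preserves (I2).* If $i=0$, then $A_0$ becomes $\{w\}$ and there is nothing to check. Suppose $i>0$, and let $x\in F$ be adjacent to $w$. In case (b), this implies $x\in V_{i-1}$. By the choice of $i$, the vertex $x$ was not eligible for layer $i-1$. It therefore had fewer than $|L_i|$ neighbours in $A_i$ before the move, and has at most $|L_i|$ afterwards.

**Claim B.** *After Step 2, every $x\in F$ has at most $\beta$ neighbours in $Q$.*

In cases (a) and (b), this follows directly from (I2).

In case (c), suppose that $x$ has $m$ neighbours in $Q$, so that equality holds in (I2) for every layer. Then $W_0=\{w\}$, the vertices $x$ and $w$ are adjacent, and each has at least $|L_1|\ge1$ neighbours in $A_1$. If $W_1=\varnothing$, both are adjacent to every vertex of the nonempty set $P_1$. Otherwise let $v$ be the last vertex added to $W_1$. Just before $v$ was added, $x$ and $w$ were in $F$ and neither was eligible for layer 0. Hence both are adjacent to $v$. Either way $G$ has a triangle, a contradiction. This proves Claim B.

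For the two remaining invariants, let $F,Q$ denote the sets just before Step 2. Put $F'=F\setminus\{w\}$ and $Q'=Q\cup\{w\}$.

*Step 2 preserves (I3).* We have $\partial_{Q'}(F')\le\partial_Q(F)\le k$ and $|F'|\ge h$. If $i>0$, then Claim A and Lemma 4(2) give $|F|\ge h+2$, so $|F'|\ge h+1$.

*Step 2 preserves (I4).* Let $S\subseteq X\setminus Q'$ meet $F'$. We first show that
$$\partial_{Q'}(S\cap F)\ge k. \tag{2}$$
Suppose not. Then Claim B and Lemma 4(1) give $|S\cap F|\ge h+1$, while
$$\partial_Q(S\cap F)\le\partial_{Q'}(S\cap F)+1\le k.$$
Since $w\notin S$, this contradicts the minimality of $F$ in Step 1. Thus (2) holds.

For $R\subseteq V\setminus Q$, write $\Gamma(R)=(R\cup N(R))\setminus Q$. Since $w\in F$, the sets $\Gamma(S)\setminus\{w\}$ and $\Gamma(F)$ have union $\Gamma(S\cup F)$. Their intersection contains $\Gamma(S\cap F)\setminus\{w\}$. Therefore
$$|\Gamma(S)\setminus\{w\}|+|\Gamma(F)|\ \ge\ |\Gamma(S\cap F)\setminus\{w\}|+|\Gamma(S\cup F)|.$$
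Subtracting $|S|+|F|=|S\cap F|+|S\cup F|$ gives
$$\partial_{Q'}(S)+\partial_Q(F)\ \ge\ \partial_{Q'}(S\cap F)+\partial_Q(S\cup F).$$
Both terms on the right are at least $k$, by (2) and by (I4) before the move. Since $\partial_Q(F)\le k$, we obtain $\partial_{Q'}(S)\ge k$, as required.

Each round adds a vertex of $X$ to $W$, so the process ends, with $W_0\ne\varnothing$. By (I1) and Lemma 3, $G[P\cup W]$ contains a copy of $T$. This copy maps $L_i$ into $A_i$, and hence into $V_i$ in case (b). The other two conclusions follow from (I3) and (I4). ∎

## 6. The descent

**Lemma 7.** *Let $(P,X)$ be tight, and let $W,F$ be as in Lemma 6. Let $Q\subseteq P\cup W$, and let $(X_1,C,X_2)$ be a small separation of $G-Q$. Then*
$$|Q|+\min\{|X_1|,|X_2|\}\le|P|+|X|.$$

*Proof.* Put $Z=N(X)\setminus P$ and $Y=V\setminus(P\cup X\cup Z)$. Then $|Z|=k$, no edge joins $X$ to $Y$, and $Q$ is disjoint from $F\cup Z\cup Y$. Define
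$$a_1=|Z\cap X_1|,\qquad a_2=|Z\cap X_2|,\qquad s=|Z\cap C|,\qquad b=|X\cap C|.$$
Thus $a_1+a_2+s=k$.

We first show that $b\ge\min\{a_1,a_2\}$. If $F\subseteq C$, then $b\ge h\ge\min\{a_1,a_2\}$. Otherwise $F$ meets one side of the separation, say $X_2$. The set $S=(X\setminus W)\cap X_2$ then meets $F$, and
$$N(S)\setminus(P\cup W)\subseteq(X\cap C)\cup(Z\cap C)\cup(Z\cap X_2).$$
Lemma 6(3) gives $k\le b+s+a_2$, that is, $b\ge a_1$.

By symmetry we may now assume that $b\ge a_1$. Consider $S'=Y\cap X_1$. It has no neighbour in $X$, so
$$N(S')\setminus P\subseteq(C\setminus X)\cup(Z\cap X_1).$$
The set on the right has $|C|-b+a_1\le k-1$ vertices and is disjoint from $X$. If $S'$ were nonempty, fewer than $k$ vertices would separate $S'$ from $X$ in the $k$-connected graph $G-P$. Hence $Y\cap X_1=\varnothing$.

It follows that
$$Q\cup X_1\subseteq P\cup(X\setminus C)\cup(Z\cap X_1).$$
Therefore $|Q|+|X_1|\le|P|+|X|-b+a_1\le|P|+|X|$. ∎

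**Proof of Theorem 1.** Suppose that no copy of $T$ is removable. Since $G$ contains a copy of $T$, Lemma 5 shows that a tight pair exists. Choose a tight pair $(P,X)$ of minimum weight.

Lemma 6 gives sets $W,F$ and a copy $T'$ of $T$ in $G[P\cup W]$. Apply Lemma 5 to $T'$, obtaining $Q\subseteq P\cup W$, a vertex $u\in Q$, and a small separation $(X_1,C,X_2)$ of $G-Q$. Both pairs $(Q\setminus\{u\},X_j)$ are tight. By Lemma 7, one of them has weight at most $|P|+|X|-1$. This contradiction proves that a removable copy exists.

For the algorithm, start with a greedily embedded copy of $T$. While the current copy is not removable, take the lighter of the two tight pairs given by Lemma 5, and apply Lemma 6 to obtain a new copy. By Lemma 7, the weights of successive pairs strictly decrease. Hence there are at most $|V|$ iterations.

Apart from Step 1 in Lemma 6, each iteration consists of polynomially many greedy steps and vertex-connectivity computations. To implement Step 1, consider each ordered pair of distinct vertices $x,y\in F$, and minimise
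$$(|V|+1)\,\partial_Q(S)-|S|\qquad\text{subject to}\qquad x\in S\subseteq F\setminus\{y\}.$$
This function is submodular, so it can be minimised in polynomial time. By (I4), every feasible set has $\partial_Q(S)\ge k$. Thus, if any feasible set has $\partial_Q(S)=k$, the minimiser is a largest such set.

We can therefore find a proper subset of $F$ with at least $h+1$ vertices and $\partial_Q\le k$ whenever one exists. Repeating this at most $|F|$ times carries out Step 1. ∎
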